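\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Subnormal Aluthge Transforms: Implications and Undecidability]{Subnormal Aluthge Transforms and Square Roots of Weighted Shifts: \\ All Implications, and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schur powers and iterated or generalized Aluthge transforms of a weighted shift are all obtained by multiplying real powers of consecutive weights. We determine every implication between the subnormality of finitely many such transforms: the valid ones are exactly those that follow from Schur's product theorem and restriction. In particular, every finite pattern of subnormal and non-subnormal Aluthge iterates occurs for a recursively generated subnormal shift. We then prove a dichotomy: the subnormality of a transform is either forced by the given hypotheses in this way, or is algorithmically undecidable under those hypotheses. It follows that no algorithm solves the Subnormality Problem ({\bf SP}) or the Square Root Problem ({\bf SRP}), even for subnormal shifts whose squared weights are quotients of integer exponential sums.
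\end{abstract}

\subjclass{Primary 47B20, 47B37. Secondary 44A60, 03D35.}
\keywords{Subnormal weighted shift, Aluthge transform, square root problem, Schur product, Hilbert's tenth problem.}
\maketitle

\section{Introduction}

Let $W=W_\alpha$ be the unilateral weighted shift $We_n=\alpha_ne_{n+1}$ on $\ell^2(\Z_+)$, with positive weights. Its moments are $\gamma_0:=1$ and $\gamma_n:=\alpha_0^2\cdots\alpha_{n-1}^2$. We call $W$ subnormal if it is bounded and has a normal extension. By the Berger--Gellar--Wallen theorem \cite[III.8.16]{Con}, this happens exactly when $\gamma_n=\int t^n\,d\mu$ for a compactly supported probability measure $\mu$ on $[0,\infty)$, the {\it Berger measure} of $W$. We call $W$ {\it recursively generated} if $(\gamma_n)$ satisfies a linear recurrence with constant coefficients. For a subnormal shift this means that $\mu$ is finitely atomic.

For an operator with polar decomposition $T=V|T|$ and $0<s<1$, put $\Delta_s(T):=|T|^sV|T|^{1-s}$. Then $\Delta:=\Delta_{1/2}$ is the Aluthge transform \cite{Al}, and $\Delta_s(W)$ is the shift with weights $\alpha_n^{1-s}\alpha_{n+1}^s$. The following two problems go back to \cite{Ex,CE}.

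\medskip
{\bf (SP)} Given a subnormal shift $W_\alpha$, determine whether $\Delta(W_\alpha)$ is subnormal.

\smallskip
{\bf (SRP)} Given a subnormal shift $W_\alpha$, determine whether $W_{\sqrt\alpha}$ is subnormal, that is, whether the Berger measure has a positive square root under multiplicative convolution.

\medskip
If $W_{\sqrt\alpha}$ is subnormal, then so is $\Delta(W_\alpha)$, by Schur's product theorem. Curto, Kim and Yoon \cite[Conjecture 4.6]{CKY} conjectured the converse for finitely atomic Berger measures. It holds for at most five atoms \cite{LLY,CKY} and for six atoms \cite{EHIZ}. Curto, El Azhar, Omari and Zerouali \cite{CEOZ} disproved it with measures having seven, eight and nine atoms. The situation is different for the stronger property of moment infinite divisibility ($\mathcal{MID}$), which asks that all positive powers of the weights give subnormal shifts. For a hyponormal shift, this property is shared by the shift, its square root and all its Aluthge iterates \cite{BCE2}.

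The counterexample of \cite{CEOZ} rules out one implication, and leaves two general questions. {\it Which} implications between the subnormality of different transforms are true? And can {\bf (SP)} and {\bf (SRP)} be solved beyond the finitely atomic case?

To treat all transforms at once, we attach to a real polynomial $P(t)=\sum_jc_jt^j$, called a {\it symbol}, the shift
$$
W^P \quad\text{with weights}\quad \prod_j\alpha_{n+j}^{\,c_j}\qquad(n\ge0).
$$
The symbol $1$ gives $W$, and the symbol $\frac12$ gives $W_{\sqrt\alpha}$. The symbol of $\Delta_s$ is $1-s+st$. Composition multiplies symbols, so $\Delta^j$ has symbol $(\frac{1+t}2)^j$. A symbol is {\it admissible} if it is strictly positive on $[0,1]$, as all of these are. For $k\ge1$ let
$$
\Sg(P_1,\dots,P_k):=\{N_1P_1+\dots+N_kP_k:\ N_i\in\Z_+[t]\},
$$
where $\Z_+[t]$ denotes the polynomials with nonnegative integer coefficients. These are the symbols obtained from $P_1,\dots,P_k$ by Schur products and by deleting initial weights.

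\begin{thmA}
Let $P_1,\dots,P_k$ be admissible and let $Q\in\R[t]$. The following statements are equivalent:
\begin{itemize}
\item[(i)] for every shift $W$, if $W^{P_1},\dots,W^{P_k}$ are subnormal, then $W^Q$ is subnormal;
\item[(ii)] $Q\in\Sg(P_1,\dots,P_k)$.
\end{itemize}
If the $P_i$ have nonnegative rational coefficients and {\rm(ii)} fails, then {\rm(i)} fails for a recursively generated $W$.
\end{thmA}

The failure of the conjecture of \cite{CKY} is the single instance $\frac12\notin\Sg(1,\frac{1+t}2)$.

For the second question, call a shift {\it exponential-rational} if
\begin{equation}\label{er}
\alpha_n^2=\frac{a_1v_1^n+\dots+a_pv_p^n}{b_1v_1^n+\dots+b_pv_p^n},\qquad a_i,b_i\in\Z,\quad v_i\in\{1,2,\dots\}.
\end{equation}
Such a shift is specified by a finite list of integers. The class contains the recursively generated shifts with positive rational atoms and rational masses, and the geometrically regular shifts of \cite{BCE3} with rational parameters.

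\begin{thmB}
Let $P_1,\dots,P_k,Q$ be admissible, with $Q\notin\Sg(P_1,\dots,P_k)$. Then no algorithm decides whether $W^Q$ is subnormal, given an exponential-rational shift $W$ for which $W^{P_1},\dots,W^{P_k}$ are known to be subnormal.
\end{thmB}

In particular, {\bf (SP)} and {\bf (SRP)} are undecidable. This excludes effective criteria only; infinite tests, such as the positivity of all Hankel matrices, remain valid. For finitely atomic rational measures both problems are decidable (Proposition \ref{dec}).

Several ingredients are known. Representing shifts by signed measures (charges) is the viewpoint of \cite{CEOZ,BCE4}. The logarithms we use are signed L\'evy measures, as in the theory of quasi-infinitely divisible laws \cite{LPS}. Encoding a Diophantine equation in the coefficients of a rational series is a classical device (see \cite{SS}). The main step here is Lemma \ref{lln}, a tensor power argument of the kind familiar from information theory. It turns counterexamples for all the symbols $Q-P_i$ into a counterexample for $Q$.

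Section 2 translates subnormality into positivity of power series. Section 3 solves the problem in a finite-dimensional model. Theorem A is proved in Section 4 and Theorem B in Section 5. Section 6 gives concrete cases and shows that the hypotheses of Theorem A cannot be dropped.

\section{Transforms of Shifts and Their Charges}

If $P=\sum_jc_jt^j$, the moments of $W^P$ are
\begin{equation}\label{mom}
\gamma_n(W^P)=\prod_j\left(\frac{\gamma_{n+j}}{\gamma_j}\right)^{c_j}.
\end{equation}

\begin{lem}\label{schur}
If $W^{P_1},\dots,W^{P_k}$ are subnormal, then $W^Q$ is subnormal for every $Q\in\Sg(P_1,\dots,P_k)$.
\end{lem}

\begin{proof}
The shift $W^0$ is the unweighted shift. The shift $W^{tP}$ is unitarily equivalent to the restriction of $W^P$ to the closed span of $e_1,e_2,\dots$. By \eqref{mom}, the multiplicative convolution of the Berger measures of $W^P$ and $W^{P'}$ is a Berger measure for $W^{P+P'}$.
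\end{proof}

Consider real formal power series $X=\sum_\beta X_\beta z^\beta$ in variables $z=(z_1,\dots,z_d)$. We write $X\succeq0$ if all coefficients are nonnegative. Give each variable $z_i$ a {\it ratio} $\lambda_i\in(0,1)$, and let $\Lambda:=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$. For a symbol $P=\sum_jc_jt^j$ and a series $F$ with $F(0)=1$, define
$$
P\star X:=\sum_\beta P(\lambda^\beta)X_\beta z^\beta,\qquad
F^{[P]}:=\exp(P\star\log F)=\prod_jF(\Lambda^jz)^{c_j}.
$$
Then
\begin{equation}\label{rules}
F^{[P+P']}=F^{[P]}F^{[P']},\quad (FG)^{[P]}=F^{[P]}G^{[P]},\quad F^{[tP]}(z)=F^{[P]}(\Lambda z).
\end{equation}
These operations also make sense modulo any ideal generated by monomials. We call the ratios {\it independent} if the numbers $\lambda^\beta$, $\beta\in\Z_+^d$, are distinct. Put $\one:=(1,\dots,1)$.

\begin{lem}\label{charge}
Let the ratios be independent, let $F(0)=1$, and let $\eta>0$ be such that $\log F$ converges absolutely at $\eta\one$. Let $W$ be the shift with moments
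$$
\gamma_n=\frac{F(\eta\Lambda^n\one)}{F(\eta\one)}.
$$
Then, for every symbol $P$, the shift $W^P$ is subnormal if and only if $F^{[P]}\succeq0$. If $F$ is a polynomial, then $W$ is recursively generated.
\end{lem}

\begin{proof}
The numbers $\gamma_n$ are positive and have a positive limit, so $W$ is well defined and bounded. The series $F^{[P]}$ converges absolutely at $\eta\one$. By \eqref{mom}, the moments of $W^P$ are $F^{[P]}(\eta\Lambda^n\one)/F^{[P]}(\eta\one)$. These are the moments of the finite charge
$$
\frac1{F^{[P]}(\eta\one)}\sum_\beta F^{[P]}_\beta\,\eta^{|\beta|}\,\delta_{\lambda^\beta},
$$
whose atoms are distinct. A compactly supported charge is determined by its moments. Hence $W^P$ is subnormal exactly when this charge is positive. If $F$ is a polynomial, the charge for $P=1$ is finitely atomic.
\end{proof}

\section{A Finite Model and the Law of Large Numbers}

Let $\A_r:=\R[x_1,\dots,x_r]/(x_1^2,\dots,x_r^2)$. It has the basis $x^S:=\prod_{j\in S}x_j$, where $S\subseteq\{1,\dots,r\}$. We write $X=\sum_SX_Sx^S$, and $X\succ0$ if every $X_S$ is strictly positive.

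A {\it seed} is a pair $(\lambda,F)$, where $\lambda\in(0,1)^r$ is a vector of ratios and $F\in\A_r$ has constant term $1$. A symbol $P$ is {\it nonnegative on the seed} if $F^{[P]}\succeq0$ in $\A_r$. The {\it product} of several seeds is obtained by placing them in disjoint sets of variables and multiplying the elements $F$. Since constant terms equal $1$, a symbol is nonnegative on a product exactly when it is nonnegative on each factor.

\begin{lem}\label{generic}
Suppose that finitely many admissible symbols are nonnegative on a seed. Then there are seeds $(\lambda,F)$ arbitrarily close to it, with rational independent ratios and rational coefficients, such that $F^{[P]}\succ0$ for each of these symbols.
\end{lem}

\begin{proof}
Multiplying $F$ by $\prod_j(1+\varepsilon x_j)$ multiplies $F^{[P]}$ by $\prod_j(1+\varepsilon P(\lambda_j)x_j)$. For any $\varepsilon>0$ this gives $F^{[P]}\succ0$, which is an open condition on $(\lambda,F)$. Now approximate the coefficients of $F$ by rationals. Approximate $\lambda_1,\lambda_2,\dots$ in turn by fractions in $(0,1)$ whose denominators are large primes, each larger than all earlier denominators. The resulting ratios are independent, by unique factorization.
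\end{proof}

The next lemma is the heart of the paper.

\begin{lem}\label{lln}
Suppose that $P_1,\dots,P_k,Q$ are nonnegative on a seed, and that none of $Q-P_1,\dots,Q-P_k$ is. Then the product $(\lambda,F)$ of sufficiently many copies of this seed admits an element $B$ of its algebra such that
\begin{equation}\label{sep}
B\,F^{[P_i]}\succ0\quad(1\le i\le k),\qquad B\,F^{[Q]}\not\succeq0.
\end{equation}
\end{lem}

\begin{proof}
Let $F_0\in\A_r$ be the element of the given seed, and put $E_i:=F_0^{[P_i]}\succeq0$ and $E:=F_0^{[Q]}\succeq0$. By \eqref{rules}, $EE_i^{-1}=F_0^{[Q-P_i]}$. This element has a negative coefficient, say that of $x^{T_i}$. Define a linear functional $\varphi_i$ on $\A_r$, and numbers $b_i(S)$, by
$$
\varphi_i(X):=(XE_i^{-1})_{T_i}=\sum_Sb_i(S)X_S.
$$
Then
\begin{equation}\label{phi}
\varphi_i(E)<0,\qquad\varphi_i(x^UE_i)\ge0\quad\text{for every }U.
\end{equation}
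Write $|X|$ for the sum of the coefficients of $X$. Then $\pi(S):=E_S/|E|$ is a probability distribution, and the mean of $b_i$ under $\pi$ is $\varphi_i(E)/|E|<0$. Choose $\delta>0$ so that all $k$ means are at most $-2\delta$.

The product of $N$ copies of the seed has algebra $\A_r^{\otimes N}$, with basis $x^{\bS}$ indexed by $N$-tuples $\bS=(S_1,\dots,S_N)$. On it, $F^{[P_i]}=E_i^{\otimes N}$ and $F^{[Q]}=E^{\otimes N}$. Put
$$
g(\bS):=\delta+\max_{1\le i\le k}\frac1N\sum_{l=1}^Nb_i(S_l),\qquad
\Phi(X):=\sum_{\bS}g(\bS)X_{\bS}.
$$
The quotient $\Phi(E^{\otimes N})/|E|^N$ is the expectation of $g$ when $S_1,\dots,S_N$ are independent with law $\pi$. The $i$-th average in the definition of $g$ has variance at most $\max_S|b_i(S)|^2/N$. Therefore
\begin{equation}\label{neg}
\frac{\Phi(E^{\otimes N})}{|E|^N}\le\delta-2\delta+\frac1{\sqrt N}\sum_{i=1}^k\max_S|b_i(S)|<0
\end{equation}
when $N$ is large.

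On the other hand, fix $i$ and $\bU=(U_1,\dots,U_N)$. Then $X:=x^{\bU}E_i^{\otimes N}$ is the tensor product of the elements $X_l:=x^{U_l}E_i\succeq0$, and $|X|\ge1$. Bounding the maximum in $g$ below by its $i$-th term and using \eqref{phi}, we get
\begin{equation}\label{pos}
\Phi(x^{\bU}E_i^{\otimes N})\ge\delta|X|+\frac1N\sum_{l=1}^N\varphi_i(X_l)\prod_{l'\ne l}|X_{l'}|\ge\delta.
\end{equation}

Finally, let $B:=\sum_{\bS}g(\bS)x^{\bS^c}$, where complements are taken in each of the $N$ entries. For any $Y\in\A_r^{\otimes N}$, the coefficient of $x^{\bU^c}$ in $BY$ is
$$
\sum_{\bS\supseteq\bU}g(\bS)Y_{\bS\setminus\bU}=\Phi(x^{\bU}Y).
$$
So \eqref{pos} gives the first part of \eqref{sep}, and \eqref{neg} gives the second.
\end{proof}

To use $B$, we adjoin a variable $y$ with $y^2=0$ and ratio $\sigma$. For $X\in\A_r$ put
$$
X^{P,\sigma}:=\sum_SP(\sigma\lambda^S)X_Sx^S,\qquad\lambda^S:=\prod_{j\in S}\lambda_j.
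$$
Since $\log(1+yB)=yB$, we have
\begin{equation}\label{marker}
\big(F\cdot(1+yB)\big)^{[P]}=F^{[P]}+y\,B^{P,\sigma}F^{[P]}.
\end{equation}
As $\sigma\to0$, $B^{P,\sigma}$ tends to $P(0)B$. Thus, if \eqref{sep} holds and $P_i(0),Q(0)>0$, then
\begin{equation}\label{sep2}
B^{P_i,\sigma}F^{[P_i]}\succ0\quad(1\le i\le k),\qquad B^{Q,\sigma}F^{[Q]}\not\succeq0
\end{equation}
for all sufficiently small $\sigma>0$.

\begin{prop}\label{seed}
Let $P_1,\dots,P_k$ be admissible and let $Q\in\R[t]$ lie outside $\Sg:=\Sg(P_1,\dots,P_k)$. Then there is a seed on which $P_1,\dots,P_k$ are nonnegative and $Q$ is not.
\end{prop}

\begin{proof}
If $Q(\tau)<0$ for some $\tau\in(0,1)$, take the seed $(\tau,1+x)$, for which $F^{[P]}=1+P(\tau)x$. This covers the cases $Q(1)<0$ and $Q(0)<0$.

Let $c:=\min_iP_i(1)>0$. We show by induction on $j\ge0$ that the assertion holds whenever $Q(1)<jc$. The case $j=0$ has just been done. Assume the assertion for $j$, and let $Q(1)<(j+1)c$.

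Since $0\in\Sg$, we can write $Q=t^aQ_0$ with $Q_0(0)\ne0$. Then $Q_0\notin\Sg$ and $Q_0(1)=Q(1)$. By \eqref{rules}, $Q$ and $Q_0$ are nonnegative on the same seeds. So we may assume $Q(0)\ne0$, and hence that $Q(0)>0$.

For each $i$, the symbol $Q-P_i$ lies outside $\Sg$, and its value at $1$ is less than $jc$. By induction and by taking a product, we obtain one seed on which all the $P_i$ are nonnegative and none of the $Q-P_i$ is. If $Q$ is not nonnegative on this seed, we are done. Otherwise Lemma \ref{lln} provides $(\lambda,F)$ and $B$. By \eqref{marker} and \eqref{sep2}, the seed $\big((\lambda,\sigma),F\cdot(1+yB)\big)$ has the required properties when $\sigma$ is small.
\end{proof}

\section{The Valid Implications Determined}

A seed controls only the squarefree monomials. Two auxiliary lemmas make the other coefficients nonnegative. The first is stated for families, for use in Section 5.

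Call a family of power series {\it uniformly convergent} if there is one constant $K$ such that $|F_\beta|\le K^{|\beta|}$ for all members $F$ and all $\beta\ne0$. We only consider series with constant term $0$ or $1$. By majorizing with $\prod_l(1-Kz_l)^{-1}-1$, one sees that uniform convergence is preserved by sums, products, $\log$, $\exp$, the maps $P\star{}$, and deletion of terms.

\begin{lem}\label{tail}
Let $J:=(z_1^2,\dots,z_r^2)$, where $1\le r\le d$. Let $\mathcal F$ be a uniformly convergent family of series in $z_1,\dots,z_d$ with constant term $1$, and let $\mathcal P$ be a finite set of admissible symbols. Put
$$
H:=\frac1{1-T},\qquad T:=R^2(z_1^2+\dots+z_r^2)\prod_{l=1}^d\frac1{1-Rz_l}.
$$
Then $H\equiv1\pmod J$. If $R$ is large enough, then for all $F\in\mathcal F$ and $P\in\mathcal P$ we have $(FH)^{[P]}\succeq0$ if and only if every monomial outside $J$ has a nonnegative coefficient in $F^{[P]}$.
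\end{lem}

\begin{proof}
Necessity is clear, since $(FH)^{[P]}\equiv F^{[P]}\pmod J$. For sufficiency, let $G\succeq0$ be the series obtained from $F^{[P]}$ by deleting the monomials in $J$. Then $Z:=\log F^{[P]}-\log G$ lies in $J$. The series $Z$ so obtained form a uniformly convergent family, with constant $K$, say.

The series $\log H=T+T^2/2+\cdots$ lies in $J$, and its coefficient at any $z^\beta\in J$ is at least $R^{|\beta|}$. Choose $0<c\le1$ with $P\ge c$ on $[0,1]$ for all $P\in\mathcal P$, and let $R\ge K/c$. Then $Z+P\star\log H\succeq0$, and so
$$
(FH)^{[P]}=G\,\exp(Z+P\star\log H)\succeq0.\qedhere
$$
\end{proof}

\begin{lem}\label{poly}
Let $P_1,\dots,P_k$ be admissible symbols with nonnegative rational coefficients, all nonnegative on a seed $(\lambda,F_0)$ in $r\ge1$ variables. Then there is a polynomial $F\equiv F_0\pmod{(x_1^2,\dots,x_r^2)}$ such that every $F^{[P_i]}$ is a polynomial with nonnegative coefficients.
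\end{lem}

\begin{proof}
Choose an integer $q\ge1$ with all $qP_i\in\Z_+[t]$. Let $f_0$ be the multilinear polynomial representing $\exp(q^{-1}\log F_0)\in\A_r$. Put
$$
\Omega:=\{0,1,2,3,4\}^r\setminus\{0,1\}^r,\qquad f:=f_0+\sum_{\beta\in\Omega}R^{|\beta|}x^\beta,\qquad F:=f^q.
$$
Fix $i$ and let $m:=qP_i(1)$. Then $F^{[P_i]}$ is a product of $m$ polynomials of the form $f(\Lambda^jx)$, so its exponents lie in $\{0,\dots,4m\}^r$. Its squarefree coefficients are those of $F_0^{[P_i]}$, and so are nonnegative.

As $R\to\infty$, the polynomial $f(x/R)$ tends to $1+\sum_{\beta\in\Omega}x^\beta$. It therefore suffices to show that each $\beta\in\{0,\dots,4m\}^r\setminus\{0,1\}^r$ is a sum of at most $m$ elements of $\Omega$. For then the coefficient of $x^\beta$ in $F^{[P_i]}(x/R)$ has a strictly positive limit.

Let $\beta_j$ be the largest entry of $\beta$, and let $m':=\lceil\beta_j/4\rceil\le m$. If $m'=1$, then $\beta\in\Omega$. If $m'\ge2$, then $2m'\le\beta_j\le4m'$. In this case $\beta$ is a sum of $m'$ elements of $\{0,\dots,4\}^r$, each with $j$-th entry at least $2$.
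\end{proof}

Together with Lemma \ref{schur}, the following result proves Theorem A.

\begin{thm}\label{main}
Let $P_1,\dots,P_k$ be admissible, and let $Q_1,\dots,Q_h\in\R[t]$ lie outside $\Sg(P_1,\dots,P_k)$. Then there is a bounded shift $W$ such that every $W^{P_i}$ is subnormal and no $W^{Q_j}$ is subnormal.

If the $P_i$ have nonnegative rational coefficients, then $W$ can be chosen recursively generated, with every $W^{P_i}$ having a finitely atomic Berger measure.
\end{thm}

\begin{proof}
Take the product of the seeds given by Proposition \ref{seed} for $Q_1,\dots,Q_h$. By Lemma \ref{generic}, we may assume that its ratios are independent, since a negative coefficient stays negative under a small perturbation. Regard its element $F_0$ as a multilinear polynomial.

Let $F:=F_0H$, with $H$ from Lemma \ref{tail} for $\mathcal F=\{F_0\}$ and $\mathcal P=\{P_1,\dots,P_k\}$. In the rational case, let $F$ be the polynomial of Lemma \ref{poly} instead. In both cases $F^{[P_i]}\succeq0$ for all $i$, while each $F^{[Q_j]}$ has a negative squarefree coefficient. Apply Lemma \ref{charge} with a small $\eta$.
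\end{proof}

\begin{cor}\label{pattern}
Let $\mathcal T$ be a finite set of distinct transforms, each a nonempty composition $\Delta_{s_1}\cdots\Delta_{s_j}$ with $s_1,\dots,s_j\in(0,1)$. For every subset $\mathcal T_0\subseteq\mathcal T$ there is a subnormal shift $W_\alpha$ such that
\begin{itemize}
\item[(i)] a transform in $\mathcal T$ maps $W_\alpha$ to a subnormal shift if and only if it lies in $\mathcal T_0$;
\item[(ii)] $W_{\sqrt\alpha}$ is not subnormal.
\end{itemize}
If the parameters $s_l$ are rational, then $W_\alpha$ can be chosen recursively generated.
\end{cor}

\begin{proof}
Let $P_1=1$, and let $P_2,\dots,P_k$ be the symbols of the members of $\mathcal T_0$. All symbols in question are admissible and take the value $1$ at $t=1$. If such a symbol $Q$ equals $\sum N_iP_i$, then $\sum N_i(1)=1$, so $Q=t^aP_i$ for some $a$ and $i$. As $Q(0)>0$, we get $Q=P_i$. Moreover $\frac12\notin\Sg(P_1,\dots,P_k)$, because elements of this set take integer values at $1$. Apply Theorem \ref{main}.
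\end{proof}

For instance, some recursively generated subnormal shift has $\Delta^2(W)$ subnormal although $\Delta(W)$ is not.

\section{{\bf (SP)} and {\bf (SRP)} Are Undecidable}

We use the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Ma}: for every recursively enumerable set $\mathcal K\subseteq\Z_+$ there is a polynomial $D$ with integer coefficients such that
\begin{equation}\label{dprm}
a\in\mathcal K\iff D(a,\bm)=0\ \text{ for some }\bm\in\Z_+^\ell.
\end{equation}
One can take $\ell=9$ \cite{Jo}. Theorem B follows from the next statement, applied to a non-recursive set $\mathcal K$.

\begin{thm}\label{und}
Let $P_1,\dots,P_k,Q$ be admissible, with $Q\notin\Sg(P_1,\dots,P_k)$, and let $\mathcal K\subseteq\Z_+$ be recursively enumerable. There are bounded exponential-rational shifts $W_a$, $a\in\Z_+$, such that
\begin{itemize}
\item[(i)] in \eqref{er}, the bases $v_i$ do not depend on $a$, and the coefficients are computable from $a$;
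\item[(ii)] $W_a^{P_i}$ is subnormal for all $a$ and $i$;
\item[(iii)] $W_a^Q$ is subnormal if and only if $a\notin\mathcal K$.
\end{itemize}
\end{thm}

\begin{proof}
{\it Step 1: a seed.} We claim that $Q-P_i\notin\Sg(P_1,\dots,P_k,Q)$ for each $i$. Indeed, suppose $Q-P_i=\sum_jN_jP_j+NQ$. Evaluation at $t=1$ gives $N(1)<1$. So $N=0$ and $Q\in\Sg(P_1,\dots,P_k)$, which is false.

Apply Proposition \ref{seed} to the admissible family $P_1,\dots,P_k,Q$ and to each $Q-P_i$, and take the product of the seeds. The hypotheses of Lemma \ref{lln} then hold. We obtain a seed $(\lambda,F)$ in variables $x_1,\dots,x_r$, on which $P_1,\dots,P_k,Q$ are nonnegative, and an element $B$ satisfying \eqref{sep}. The conditions \eqref{sep} are open. By Lemma \ref{generic}, we may thus assume that $\lambda$, $F$ and $B$ are rational and that the ratios are independent.

Choose rational $\tau,\kappa_1,\dots,\kappa_\ell\in(0,1)$ so that \eqref{sep2} holds for all $0<\sigma\le\tau$ and the ratios $(\lambda,\tau,\kappa)$ are independent. This is possible by the last part of the proof of Lemma \ref{generic}.

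\smallskip
{\it Step 2: inserting the equation.} Introduce variables $y$ and $u=(u_1,\dots,u_\ell)$, with ratios $\tau$ and $\kappa$, and let $J:=(x_1^2,\dots,x_r^2,y^2)$. Regard $F$ and $B$ as multilinear polynomials. Let $C:=(\max_S|B_S|)\sum_Sx^S$, so that $C\succeq0$ and $B+C\succeq0$. With $D$ as in \eqref{dprm}, of total degree $e$, put
$$
B_{a,\bm}:=B+D(a,\bm)^2C,\qquad\varepsilon_a:=(1+a)^{-2e},
$$
$$
F_a:=F\cdot\Big(1+\varepsilon_a\,y\sum_{\bm\in\Z_+^\ell}B_{a,\bm}\,u^{\bm}\Big).
$$
The sum is a rational function with denominator $\prod_l(1-u_l)^{2e+1}$. Its numerator has bounded degree and is computable from $a$. The coefficients of $\varepsilon_aB_{a,\bm}$ are $O((1+|\bm|)^{2e})$, uniformly in $a$. Hence the family $\{F_a\}$ is uniformly convergent.

As in \eqref{marker}, for every symbol $P$ we have
\begin{equation}\label{modJ}
F_a^{[P]}\equiv F^{[P]}+\varepsilon_a\,y\sum_{\bm}B_{a,\bm}^{P,\,\tau\kappa^{\bm}}F^{[P]}\,u^{\bm}\pmod J.
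\end{equation}
Let $P\in\{P_1,\dots,P_k,Q\}$, so that $F^{[P]}\succeq0$ in $\A_r$. If $D(a,\bm)\ne0$, then $B_{a,\bm}\succeq0$, and the term of index $\bm$ in \eqref{modJ} is nonnegative. If $D(a,\bm)=0$, then $B_{a,\bm}=B$. Since $\tau\kappa^{\bm}\le\tau$, \eqref{sep2} shows that this term is then nonnegative for $P=P_i$, and has a negative coefficient for $P=Q$.

Take $H$ from Lemma \ref{tail} for the family $\{F_a\}$ and the symbols $P_1,\dots,P_k,Q$, with $R$ an integer. We conclude that $(F_aH)^{[P_i]}\succeq0$ for all $a$ and $i$, and that $(F_aH)^{[Q]}\succeq0$ if and only if $a\notin\mathcal K$.

\smallskip
{\it Step 3: the shifts.} Write $F_aH=A_a/M$, where $M$ is a fixed polynomial with $M(0)=1$. The polynomials $A_a$ have bounded degree and rational coefficients computable from $a$. By uniform convergence, there is one rational $\eta>0$ for which all the series $\log(F_aH)$, and also $\log M$, converge absolutely at $\eta\one$. Let $W_a$ be the shift given by Lemma \ref{charge}. It satisfies (ii) and (iii). With $\Lambda$ now formed from all the ratios $(\lambda,\tau,\kappa)$, its squared weights are
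$$
\alpha_n^2=\frac{A_a(\eta\Lambda^{n+1}\one)\,M(\eta\Lambda^n\one)}{A_a(\eta\Lambda^n\one)\,M(\eta\Lambda^{n+1}\one)}.
$$
Numerator and denominator are rational linear combinations of the $n$-th powers of a fixed finite set of positive rationals. Clearing denominators gives the form \eqref{er}. Apart from $a$, the construction involves only $D$ and finitely many fixed rational numbers. This proves (i).
\end{proof}

\begin{cor}
Each of the following is undecidable for exponential-rational shifts $W_\alpha$:
\begin{itemize}
\item[(i)] whether $W_\alpha$ is subnormal;
\item[(ii)] {\bf (SP)}: whether $\Delta(W_\alpha)$ is subnormal, given that $W_\alpha$ is;
\item[(iii)] {\bf (SRP)}: whether $W_{\sqrt\alpha}$ is subnormal, even given that $W_\alpha$ and any fixed finite number of its Aluthge iterates are.
\end{itemize}
\end{cor}

\begin{proof}
We have $1\notin\Sg(2)$, $\frac{1+t}2\notin\Sg(1)$, and $\frac12\notin\Sg(1,\frac{1+t}2,\dots,(\frac{1+t}2)^j)$ for every $j$.
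\end{proof}

The Berger measures in Theorem \ref{und} have infinitely many atoms. For {\bf (SP)} and {\bf (SRP)} this is unavoidable.

\begin{prop}\label{dec}
Let $Q$ have nonnegative rational coefficients. It is decidable whether $W^Q$ is subnormal, given a subnormal shift $W$ whose Berger measure $\mu$ has finitely many rational atoms with rational masses.
\end{prop}

\begin{proof}
Write $qQ=\sum_jk_jt^j$ with integers $q\ge1$ and $k_j\ge0$. By \eqref{mom}, the numbers $\gamma_n(W^Q)^q$ are the moments of the measure $\rho$ obtained by convolving $k_j$ copies of $t^j\mu/\gamma_j$ for each $j$. This measure is computable and has finitely many atoms, say $p$.

Thus $W^Q$ is subnormal if and only if $\rho=\nu^{*q}$ for a compactly supported probability measure $\nu$ on $[0,\infty)$. Such a $\nu$ has a nonzero point $w$ in its support, and $w^{q-1}\supp\nu\subseteq\supp\rho$. So $\nu$ has at most $p$ atoms, and $\nu^{*q}$ has at most $p^q$. By the Vandermonde determinant, $\nu^{*q}=\rho$ as soon as the first $p^q+p$ moments agree. The existence of $\nu$ is therefore a first-order sentence about the real field, and is decidable by Tarski's theorem \cite{Ta}.
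\end{proof}

\section{Additional Examples}

\begin{ex}[A seed in two variables]
Take $\lambda=(\frac12,\frac13)$ and $F=1+x_1+x_2+(1-\theta)x_1x_2$, so that $\log F=x_1+x_2-\theta x_1x_2$ in $\A_2$. An admissible symbol $P$ is nonnegative on this seed exactly when
$$
\theta\le\frac{P(1/2)\,P(1/3)}{P(1/6)}.
$$
The right side equals $(6/7)^j$ for the symbol of $\Delta^j$, and $\frac12$ for the symbol $\frac12$. Taking $\theta=6/7$ and applying Lemmas \ref{poly} and \ref{charge}, we obtain a recursively generated shift such that $W_\alpha$ and $\Delta(W_\alpha)$ are subnormal, while $\Delta^2(W_\alpha)$ and $W_{\sqrt\alpha}$ are not. Since $(6/7)^j$ decreases, this family of seeds cannot make $\Delta^2$ subnormal and $\Delta$ non-subnormal. For such patterns we rely on Lemma \ref{lln}.
\end{ex}

\begin{ex}[An explicit undecidable family]
Let $\ell=9$ in \eqref{dprm}. Give the variables $x,y,u_1,\dots,u_9$ the ratios $\frac12,\frac13,\frac15,\dots,\frac1{31}$, the reciprocals of the first eleven primes. Put
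$$
F_a:=(1+x)\Big(1+\varepsilon_a\,y\sum_{\bm}\big(1+(D(a,\bm)^2-1)x\big)u^{\bm}\Big).
$$
Modulo $J=(x^2,y^2)$ we have $F_a\equiv1+x+\varepsilon_ay\sum_{\bm}(1+D(a,\bm)^2x)u^{\bm}\succeq0$. So for large $R$ and small $\eta$, the shift $W_a$ attached to $F_aH$ is subnormal for every $a$. Its squared weights are rational functions of $2^n,3^n,\dots,31^n$.

Suppose $D(a,\bm)=0$, and let $\sigma$ be the product of the ratios in the monomial $yu^{\bm}$. The coefficient of $xyu^{\bm}$ in $F_a^{[Q]}$ is $\varepsilon_a\big(Q(\frac12)Q(\sigma)-Q(\frac\sigma2)\big)$. This equals $-\varepsilon_a(1-\sigma)/8$ for $Q=\frac{1+t}2$, and $-\varepsilon_a/4$ for $Q=\frac12$. So neither $\Delta(W_a)$ nor the square root shift is subnormal.

Suppose instead that $D(a,\cdot)$ has no zero. Then the coefficients of $\log F_a$ outside $J$ are nonnegative. Those in $J$ are dominated by the coefficients of $\log H$ when $R$ is large. Hence $\log(F_aH)\succeq0$, and $W_a^P$ is subnormal for every admissible $P$. In particular $W_a$ is $\mathcal{MID}$. Thus moment infinite divisibility is undecidable as well.
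\end{ex}

\begin{ex}[The hypotheses of Theorem A]
We use two facts. The weights of a subnormal shift are nondecreasing. Pointwise limits of moment sequences on a fixed compact interval are moment sequences.

(i) {\it Finiteness is needed.} Suppose $W$ and $W^{(1+t^j)/2}$ are subnormal for all $j$. The moments $\sqrt{\gamma_n\gamma_{n+j}/\gamma_j}$ of the latter tend to $\|W\|^n\sqrt{\gamma_n}$ as $j\to\infty$. So $W^{1/2}$ is subnormal, although by Theorem A no finite part of the hypothesis implies this.

(ii) {\it Positivity at $t=1$ is needed.} Suppose $W^2$ and $W^{1-t}$ are subnormal. (Here and below, $W^2$ is the transform with symbol $2$, with weights $\alpha_n^2$.) By Lemma \ref{schur}, $W^{1-t^j}$ is subnormal for all $j$. It is a contraction, with weights $\alpha_n/\alpha_{n+j}$, and these tend to $\alpha_n/\|W\|$. So $W$ is subnormal, although $1\notin\Sg(2,1-t)$.

(iii) {\it Positivity at $t=0$ is needed.} Suppose $W^2$ and $W^t$ are subnormal, say $\gamma_n^2=\int t^n\,d\mu$ and $\gamma_{n+1}=\int t^n\,d\nu$. Then $t\mu=\nu*\nu$. Hence $\nu(\{0\})=0$, and $c:=\int t^{-1}d\nu$ satisfies $c^2=\mu((0,\infty))\le1$. So $t^{-1}\nu+(1-c)\delta_0$ is a Berger measure for $W$, although $1\notin\Sg(2,t)$.
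\end{ex}

\end{document}
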